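\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\capture}[2]{\langle #2\rangle_{#1}}
\newcommand{\pop}{\operatorname{pop}}
\setlist[enumerate]{label=(\roman*),leftmargin=*,nosep}

\title{Sub-Product POSIX Parsing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a regular expression of size $m$ and a matching text of length $n$, the POSIX rules single out one parse tree and the capture spans read from it. Uezato recently showed how to find this tree in $O(mn)$ time. We compute the parse and all capture spans in $O(n+mn\log\log n/\log^2 n)$ deterministic time, over any alphabet, using $O(mn^\eps)$ words for any fixed $\eps>0$. The bounds hold for full matching, longest-prefix matching, and leftmost-longest search. They equal the best published bounds for merely testing membership over general alphabets. The algorithm encodes the POSIX order of the active states as a word over the nodes of the expression. It keeps this word in wavelet trees and moves it across many letters at once.
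\end{abstract}

\section{Introduction}

Let $\capture{g}{e}$ denote a group that stores the span matched by $e$ under the name $g$. What should $\capture{g}{a\mid ab}\capture{h}{bc\mid c}$ report on \texttt{abc}? A backtracking matcher succeeds with the first branch of each group and reports $g=[0,1)$ and $h=[1,3)$. POSIX lets earlier subexpressions take as much as they can, so it reports $g=[0,2)$ and $h=[2,3)$. A membership test need not tell these answers apart.

Let the expression $E$ have $m$ nodes and the text $w$ have $n$ letters. Membership takes $O(mn)$ time by Thompson's method~\cite{Tho68}, and tabulation has lowered this to $O(n+mn\log\log n/\log^2n)$~\cite{Mye92,BT09,BG26}. POSIX parsing reached $O(mn)$ only recently, in the work of Uezato~\cite{Uez26}. Does it admit the same savings? Fast membership tests rely on the fact that a state costs one bit. POSIX selection has to rank the states, and each rank summarizes a list of up to $\Theta(m)$ end positions.

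We adopt the syntax, semantics, and queries of~\cite{Uez26}, recalled in Section~\ref{sec:spec}. The machine is a word RAM with $\Theta(\log(m+n))$-bit words, and a letter is any integer that fits in a word. The input is read-only, and the output does not count as auxiliary space. An explicit parse tree can have $\Theta(mn)$ vertices, so we return the compact parse of~\cite{Uez26}, which has $O(n)$ vertices and expands to the explicit tree in time linear in that tree, after $O(m+n)$ preparation.

\begin{theorem}[Sub-product POSIX parsing]\label{thm:main}
Fix $0<\eps<1$. For $n\ge4$, full matching, longest-prefix matching, and leftmost-longest search can be solved deterministically in
\[
 O\!\left(n+\frac{mn\log\log n}{\log^2 n}\right)
\]
time, preprocessing included, with $O(mn^\eps)$ auxiliary words. On success the algorithm returns the span of every capture group and, if requested, the compact POSIX parse.
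\end{theorem}

\paragraph{Contributions.}
\begin{itemize}[leftmargin=*,nosep]
\item We divide the product term of~\cite[Theorem~1.1]{Uez26} by $\log^2n/\log\log n$, with no restriction on the expression or the alphabet. We know of no earlier $o(mn)$ bound for POSIX parsing.
\item Time and space agree with the general-alphabet membership test of Bille and G{\o}rtz~\cite{BG26} when its table budget is $mn^\eps$.
\item For $m\le n^{1-2\eps}$ the working space is sublinear in the text, even when the match covers all of it. For $m>n^{1-\eps}$ it exceeds the linear space of~\cite{Uez26}; see Section~\ref{sec:related}.
\end{itemize}

\paragraph{Key ideas.}
Uezato's backward scan gives each state a \emph{key}, a list of end positions. We keep only a walk through the trie of the keys, and of each step only the expression node at which it lies. A cluster of $\Theta(\log n)$ nodes can then process a block of up to $\Theta(\log n)$ letters by reading its part of the walk once, with $O(\log n)$ bits of memory. A wavelet tree records how the parts of different clusters interleave, and can be updated without touching the entries one at a time.

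\paragraph{Organization.}
Sections~\ref{sec:example} and~\ref{sec:overview} give an example and an outline. Section~\ref{sec:spec} fixes the problem. Section~\ref{sec:tours} develops the walks, Section~\ref{sec:packed} updates them in packed form, and Section~\ref{sec:join} extends the update to large expressions. Section~\ref{sec:out} recovers the parse, and Section~\ref{sec:related} compares with earlier work. Two routine constructions are in the appendices.

\section{Example: What must a scan remember?}\label{sec:example}

Take $E=F^*$ with $F=a_1\mid G$ and $G=a_2a_3$, where all three literals read \texttt{a}, and let $w=\texttt{aaaa}$. Suppose that a literal reads a given letter. Its key lists where its ancestors end, root first, in the best way of finishing the match.
\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
Letter & Literals and their keys, in order & Word\\
\midrule
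$w[3]$ & $a_1\colon 444,\quad a_3\colon 4444$ & $a_1\,F\,a_3$\\
$w[2]$ & $a_2\colon 4443,\quad a_1\colon 433,\quad a_3\colon 4333$ & $a_2\,E\,a_1\,F\,a_3$\\
\bottomrule
\end{tabular}
\end{center}
Between two neighbours the word names the lowest common ancestor whose end they agree on. The word forgets all positions, yet it retains the comparisons. In the second row, the maximal factors lying in the subtree of $F$ are $a_2$ and $a_1Fa_3$. They correspond to the two possible ends of the iteration, with the preferred end first.

The second word can be computed from the first. The new key of $a_2$ shares the coordinates of $E,F,G$ with the old key of $a_3$ and then has the new position $3$. A new position is smaller than every old one, so $a_2$ belongs at the end of the factor of $G$. The other two new keys keep only the root coordinate and belong at the very end:
\[
 a_1\,F\,a_3\quad\underline{G\,a_2}\quad\underline{E\,a_1\,F\,a_3}.
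\]
Removing the old literals and the unneeded separators leaves $a_2\,E\,a_1\,F\,a_3$.

\section{Technical overview}\label{sec:overview}

Write $\lambda:=\lceil\log_2n\rceil$. We divide both the text and the expression at two scales.

\paragraph{Clusters and blocks.}
A \emph{cluster} has $O(\lambda)$ nodes, and a \emph{block} of text has a description of $O(\lambda)$ bits. As in the example, a cluster inserts each new key at the end of a factor. To decide where, it needs only the \emph{set} of entries that it has already read. An entry has $O(\log\lambda)$ bits, so one table lookup handles $\Omega(\lambda/\log\lambda)$ entries.

\paragraph{Superclusters.}
Within a \emph{supercluster} of $\lambda^{O(1)}$ nodes, the interleaving of the clusters is a wavelet tree of height $O(\log\lambda)$. Each level takes $O(1)$ bits per entry. The levels together therefore cost no more than the clusters do, which is why only one factor $\log\log n$ appears.

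\paragraph{Epochs.}
Few keys pass between superclusters, so we can afford to write those out and compare them directly. They are written relative to a global word that is rebuilt once per \emph{epoch} of $\lambda^3$ letters.

\paragraph{Large alphabets.}
A letter that occurs seldom in $E$ has a long description, which shortens its block. It also keeps few literals alive. We end blocks at such letters, and the two effects offset each other.

\section{Specification}\label{sec:spec}

Expressions are built from $\varnothing$, the empty word, literals, binary concatenation and alternation, the quantifiers $*,+,?$, and captures. A node counts as its own ancestor, $D(e)$ is the number of ancestors of $e$, and \emph{higher} means nearer the root. Letters of $w$ are indexed from $0$, and $w[i:j)$ is the factor between positions $i$ and $j$.

A parse is an ordered tree of \emph{visits}, each consisting of a node and an interval. A repetition with two or more iterations may have no empty one. Among parses of a node with a common start, POSIX prefers the longer one, then the left branch of an alternation, and then the lexicographically preferred list of children, an extension beating its prefix. A group reports its last visit, provided that the group enclosing it, if any, is reported and contains this visit in its own last visit. Otherwise it is unset~\cite[Section~4]{Uez26}. The \emph{compact parse} omits empty subtrees and suppresses visits left with one child~\cite[Lemma~7.5]{Uez26}.

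Full matching asks for the preferred parse on $[0,n)$. Longest-prefix matching maximizes the end for a given start, and leftmost-longest search first minimizes the start. Until Section~\ref{sec:out} we treat full matching.

\paragraph{The traversal graph.}
The state $P_e(i)$ starts a nonempty visit to $e$ at position $i$, and $C_e(i)$ ends one. Both are \emph{located} at $e$. Table~\ref{tab:graph} lists the transitions, each with a map on lists of positions; $\pop$ removes the last element.

\begin{table}[ht]\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Transition & Condition & Map\\
\midrule
$P_e(i)\to P_f(i)$ & $f$ is the first child of $e$ & $\pop\kappa$\\
$P_e(i)\to P_g(i)$ & $e=f\mid g$, or $e=fg$ with $f$ nullable & $\pop\kappa$\\
$P_a(i)\to C_a(i+1)$ & the literal $a$ matches $w[i]$ & $\kappa$\\
$C_f(i)\to C_e(i)$ & $e$ is the parent of $f$; if $e=fg$, then $g$ is nullable & $\kappa\,i$\\
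$C_f(i)\to P_g(i)$ & the parent of $f$ is $fg$, or it is $f^*$ or $f^+$ and $g=f$ & $(\pop\kappa)\,i$\\
\bottomrule
\end{tabular}
\caption{The traversal graph of~\cite{Uez26}. A transition in the last row is a \emph{turn} at the parent of $f$. A skipped factor of a concatenation receives its preferred empty parse.}\label{tab:graph}
\end{table}

Set $K(C_E(n)):=(n)$. For any other state $v$, the \emph{key} $K(v)$ is the lexicographic maximum, over the transitions $v\to v'$, of the image of $K(v')$. It is $\bot$ if $v$ cannot reach $C_E(n)$, and otherwise $v$ is \emph{feasible}. The first transition attaining the maximum is \emph{chosen}. A key at $e$ has $D(e)$ coordinates. For an ancestor $p$ of $e$, write $\kappa|p$ for the first $D(p)$ of them. We use the following facts.

\begin{proposition}[Uezato~{\cite[Lemmas~4.5--4.7 and~5.1, Proposition~5.4]{Uez26}}]\label{prop:source}\leavevmode
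\begin{enumerate}
\item The graph is acyclic. Some path from $P_e(i)$ first returns from $e$ at $C_e(j)$ if and only if $i<j$ and $w[i:j)\in L(e)$.
\item If $P_E(0)$ is feasible, the chosen path from it traverses the POSIX parse.
\item Each subtree of the POSIX parse is the preferred parse of its node on its interval.
\end{enumerate}
\end{proposition}

The \emph{apex} of a path is the highest node at which it has a state or a turn.

\begin{lemma}[Effect of a path]\label{lem:path}\leavevmode
\begin{enumerate}
\item The maps along a path with apex $p$ compose to $\kappa\mapsto(\kappa|p)\,\tau$, where $\tau$ is a nonincreasing list of positions on the path.
\item $K(P_e(i))=\max\{K(C_e(j)):j>i,\ w[i:j)\in L(e)\}$, and the chosen path returns from $e$ at the maximizing $j$.
\item If $v$ is feasible and $K(v)|p$ ends with $j$, then $K(v)|p=K(C_p(j))$.
\end{enumerate}
\end{lemma}
\begin{proof}
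For (i), prepend one transition at a time. A pop shortens $\tau$, or raises $p$ if $\tau$ is empty, and an appended position is the least so far. The maps are monotone, so $K(v)$ is at least the image of $K(v')$ along any path from $v$ to $v'$, with equality along the chosen path. A path from the subtree of $p$ to $C_E(n)$ has a first state of the form $C_p(j)$, and up to that state its apex is $p$. Since $K(C_p(j))$ ends with $j$, (ii) and (iii) follow.
\end{proof}

\paragraph{Normalization.}
We may assume that $n$ exceeds a constant depending on $\eps$, since otherwise \cite[Theorem~1.1]{Uez26} suffices. We rename the letters to integers in $\{0,\ldots,m\}$. If $m\le n$, a trie of degree $\Theta(n^\eps)$ and constant depth on the letters of $E$ renames a text letter in constant time, sending absent letters to $0$. If $m>n$, sort the text letters and search for those of $E$, in $O(m\log n)$ time. Finally, replace $E$ by ${\vdash}(E\,{\dashv})$ and $w$ by ${\vdash}\,w\,{\dashv}$, with two new letters. By Proposition~\ref{prop:source}(iii) this preserves the parse. We continue to write $E,w,m,n$.

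\section{Ordering continuations by a word}\label{sec:tours}

\subsection{Tours}

The \emph{key tree} has a vertex $(e,\kappa)$, located at $e$, for each node $e$ and each list $\kappa$ of $D(e)$ positions. Its parent is $(\mathrm{parent}(e),\pop\kappa)$. Siblings are ordered by decreasing last coordinate, with ties resolved in favour of the left node. A feasible state $v$ located at $e$ determines the vertex $(e,K(v))$, which we also call $v$. We write $x\wedge y$ for the lowest common ancestor. The key tree is never built.

When working below a fixed node $F$, we replace everything outside the subtree of $F$ by one root $\top$, whose children are the vertices at $F$ in decreasing order of key. We also regard $\top$ as a node above $F$. The \emph{Euler sequence} lists a vertex before, between, and after the sequences of its children.

\begin{definition}[Tours]
A \emph{tour} is obtained from the Euler sequence by deleting and repeating entries. It must begin and end with $\top$, and of any two consecutive entries one must be an ancestor of the other. An \emph{$e$-run} is a maximal factor located in the subtree of $e$. The \emph{reduced tour} of vertices $x_1,\ldots,x_t$, listed in preorder, is
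$\top,x_1,x_1\wedge x_2,x_2,\ldots,x_t,\top$.
\end{definition}

The algorithm stores the locations of the entries of a tour, but not their keys.

\begin{lemma}[Runs]\label{lem:runs}
In a tour, the following hold.
\begin{enumerate}
\item Each $e$-run consists of all entries that descend from one vertex at $e$, its \emph{head}. The heads appear in decreasing order of key. The entry after a run is a proper ancestor of its head.
\item In the factor from an entry $x$ to an entry $y$, the highest entry is $x\wedge y$.
\item Let $y$ head a run. Let $v_1,\ldots,v_t$ be in preorder, each equal to $y$ or descending from a child of $y$ that comes after all children with a descendant in the tour. Inserting $y,v_1,v_1\wedge v_2,\ldots,v_t$ at the end of the run gives a tour. So does inserting the parent of $y$ there.
\end{enumerate}
\end{lemma}
\begin{proof}
The descendants of a vertex are contiguous in the Euler sequence. Consecutive entries are comparable, so a tour can leave the subtree of a vertex only by stepping to a proper ancestor. This gives (i) and (ii). In (iii), the new entries occur in the Euler sequence after those of the run and no later than the next entry. That entry is a proper ancestor of $y$, so consecutive entries remain comparable.
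\end{proof}

We call an insertion as in (iii) a \emph{graft} at $y$.

\subsection{Local graphs}

Some letter indices, among them $0$ and $n-1$, will be designated as \emph{cuts}. The \emph{threads} at a cut $c$ are the feasible states $P_a(c)$ of literals $a$. Their keys are $K(C_a(c+1))$. Consecutive cuts $l-1$ and $r$ delimit a \emph{block}, with positions $I=\{l,\ldots,r\}$ and word $u=w[l:r)$. Processing the block turns the threads at $r$ into the threads at $l-1$. A vertex is \emph{old} if all its coordinates exceed $r$.

A \emph{piece} $R$ is a connected set of nodes with at most two \emph{holes}, which are nodes outside $R$ whose parents are in $R$. Let $F$ be its root. For a node $H$ and $i\in I$, introduce two states located at the parent of $H$, with keys
\[
 K(Q_H(i)):=\pop K(P_H(i)),\qquad
 K(X_H(i)):=\max\{\pop K(C_H(j)):j>r,\ w[i:j)\in L(H)\}.
\]
Thus $X_H(i)$ stands for a visit to $H$ that outlasts the block.

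\begin{definition}[Local graph]
The local graph of $R$ has, for $i\in I$, the states $P_e(i),C_e(i)$ with $e\in R$ and the states $C_H(i),Q_H(i),X_H(i)$ of the holes. It inherits the transitions among these states, except those leaving a state $C_F(i)$. A transition into $P_H(i)$ is redirected to $Q_H(i)$ and loses its pop. The first transition from $Q_H(i)$ leads to $X_H(i)$, with the identity map. The others lead, with the map $\pop$ and by decreasing $j$, to each $C_H(j)$ with $i<j\le r$ and $w[i:j)\in L(H)$.

The \emph{exits} are $P_a(r)$ for literals $a\in R$, the states $X_H(i)$, and the states $C_F(j)$. The \emph{outputs} are $C_a(l)$ for literals $a\in R$ matching $w[l-1]$, the states $C_H(j)$, and the states $X_F(i)$.
\end{definition}

Up to a shift of positions, this graph depends only on $R$ and $u$. Feasible exits of the first two kinds are old. By Lemma~\ref{lem:path}(ii), the true keys satisfy the recurrence of the local graph, and its chosen paths are the true chosen paths with the visits to holes contracted. Lemma~\ref{lem:path}(i) also carries over. A local path to an exit has its apex in $R$, and its list $\tau$ has entries in $I$.

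Among the local paths from $v$ to an exit $x$, take the lowest apex $p$ and then the largest $\tau$. Call $(p,\tau)$ the \emph{link} from $v$ to $x$. It gives the largest image of $K(x)$: either $x$ is old, so its coordinates beat those in $I$, or $x=C_F(j)$ and the apex is always $F$. Hence, with $x$ ranging over the feasible exits,
\begin{equation}\label{eq:out}
 K(v)=\max_x\,(K(x)|p)\,\tau,\qquad
 K(X_F(i))=\pop\max_{x\text{ old, reachable from }P_F(i)}K(x)|F .
\end{equation}
The second equation holds because the paths from $P_F(i)$ that do not return from $F$ within $I$ are those whose local part ends at an old exit. We say that $X_F(i)$ has a link with apex $F$ and empty $\tau$ to each such exit.

Keys do not record which path attains them. To recover the path we use a \emph{duel}: keep two feasible exits $x,x'$, give the other exits the key $\bot$, evaluate the recurrence, and see where the chosen path from $v$ ends.

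\begin{lemma}[Duels]\label{lem:duel}
Let $x$ precede $x'$ in a tour, and let $z$ be the location of $x\wedge x'$. The result of a duel is determined by $R,u,v,x,x',z$. The exit reached by the true chosen path from $v$ wins every duel that it enters. If only this exit is kept, the chosen path from $v$ stays the same and is determined by $R,u,v$ and the exit.
\end{lemma}
\begin{proof}
The recurrence compares lists $(K(x)|p)\tau$ and $(K(x')|p')\tau'$ at a common state. Let $q$ be the higher of $p$ and $p'$. If $q$ is strictly below $z$, the first list is larger by Lemma~\ref{lem:runs}(i). Otherwise the lists agree down to $q$. Then the lower apex wins, because its next coordinate is old, and for equal apexes $\tau$ and $\tau'$ decide. Two lists derived from the same exit are compared by this second rule too. No step needs the keys themselves.

Discarding exits cannot increase a key. If the true exit is kept, the keys along the true chosen path are unchanged. Each of its transitions therefore remains the first to attain the maximum.
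\end{proof}

\section{Packed evaluation of each block}\label{sec:packed}

\subsection{Cuts and tables}

For a sufficiently small constant $\delta=\delta(\eps)>0$, set
\[
 k:=\lfloor\delta\lambda\rfloor,\qquad B:=\lambda^3,\qquad M:=\lambda^9 .
\]
A binary tree with $N$ nodes can be partitioned in linear time into $O(1+N/y)$ pieces of at most $y$ nodes~\cite{Fre97}; see also~\cite[Lemma~1]{BG26}. Partition $E$ into \emph{clusters} of at most $k$ nodes. Then partition the tree of clusters into \emph{superclusters} of at most $M$ nodes, using just one if $m\le M$. There are $O(1+m/k)$ clusters, and $O(m/M)$ edges between superclusters.

Let $m_a$ count the literals with the letter $a$, and put $p_a:=(m_a+1)/(3m)$, so that $\sum_ap_a\le1$. The \emph{cost} of $a$ is $\lceil\log_2(1/p_a)\rceil\ge1$. Call $a$ \emph{rare} if $p_a<M^{-2}$; rare letters exist only if $m>M$. All other letters cost $O(\log\lambda)$. A word is \emph{admissible} if it has no rare letter and its total cost is at most $k$. By Kraft's inequality there is a prefix code with these costs as lengths, so an admissible word has a name of $k+1$ bits.

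The \emph{major cuts} are $n-1$ and the multiples of $B$. An \emph{epoch} consists of the blocks between consecutive major cuts. We also cut at every rare letter. Split each remaining stretch greedily into chunks of cost between $k/4$ and $k/3$ and a remainder of cost below $k/4$, and cut at a costliest letter of each chunk. The cuts of an epoch are computed when needed, in $O(B)$ time.

\begin{lemma}[Cuts]\label{lem:cuts}
Every block word is admissible, and only $O(n\log\lambda/\lambda)$ cuts are at letters that are not rare. The sum of $m_{w[c]}$ is $O(mn/\lambda)$ over all cuts $c$, and $O(mn/M^2)$ over the cuts at rare letters.
\end{lemma}
\begin{proof}
A block word meets at most two chunks or remainders. Each chunk has $\Omega(k/\log\lambda)$ letters. In a chunk of $t$ letters, the cut letter $a$ costs at least $k/(4t)$, so $p_a\le2^{1-k/(4t)}\le8t/k$ and $m_a=O(mt/k)$. These bounds sum to $O(mn/k)$. Major cuts add $O(mn/B)$, and each rare cut adds $O(m/M^2)$.
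\end{proof}

For every cluster and supercluster and every admissible $u$, we tabulate the local graph, the links, and the duels. For each state $v$ and exit $x$ we also store the \emph{segment}: the literals read and the turns made on the chosen path from $v$ when only $x$ is kept. In a segment, each contracted visit to a hole is expanded to its preferred parse.

The preferred parses of all nodes on all factors of $u$ are found bottom-up. A concatenation takes its last feasible split, an alternation its first feasible branch, and a repetition its longest first iteration that leaves a feasible rest. The tables thus take $m\,2^k\lambda^{O(1)}$ time and space. For each letter we also list the clusters containing it, with bit masks of the matching literals.

\begin{lemma}[Tabulated scans]\label{lem:tab}
Consider a procedure with $O(k)$ bits of memory that reads $O(1)$ bit strings from left to right and appends to $O(1)$ others. Suppose that each move reads or writes one bit and is computable in $\lambda^{O(1)}$ time. After $2^{O(k)}$ preprocessing, any $t$ moves take $O(1+t/k)$ time.
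\end{lemma}
\begin{proof}
Index a table by the memory and the next $k$ bits of each input, or all remaining bits if there are fewer. Store the effect of the next $k$ moves.
\end{proof}

We use a constant number of such procedures per cluster. For small $\delta$, all tables together take $O(mn^\eps)$ time and words.

\subsection{The scan of a cluster}

Fix a supercluster and a block, and consider tours below the root of the supercluster. An entry that represents an exit or an output carries the name of that state, and is called \emph{named}. Its location and name take $O(\log\lambda)$ bits, as will the few further fields added below.

Let $R$ be a cluster with root $F$. Its \emph{view} lists the entries located in $R$. After each $F$-run that meets $R$, it has a symbol $\$$ standing for the next entry of the tour. The \emph{up scan} of $R$ produces the outputs $X_F(i)$, and the \emph{down scan} produces the other outputs. Both remember which exits they have read and which outputs they have written.

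When a symbol follows an entry located at $e$, the scan first treats, from the lowest up, each ancestor $p\in R$ of $e$ that is not an ancestor of the location of the new symbol. For $\$$ it treats all of them. To treat $p$, it does the following.
\begin{enumerate}
\item Collect the unwritten outputs that have a link with apex $p$ to an exit already read.
\item For each of them, select such a link with the largest $\tau$, and record its exit as the \emph{origin} of the output.
\item Graft these outputs, if there are any, at the head of the $p$-run that has just ended. The lists $\tau$ and the locations determine their order and their common ancestors. In an up scan, insert instead one named copy of the parent of the head for each output.
\end{enumerate}

\begin{lemma}[Cluster scan]\label{lem:scan}
Suppose that the tour has a named entry for each feasible old exit of $R$. For a down scan, suppose also that it has one for each feasible $C_F(j)$, and that all entries located strictly below $F$ are old. Then the scan inserts exactly its feasible outputs, and the result is a tour. Each inserted group directly precedes the entry of the next symbol in the view. The scan takes $O(1+z\log\lambda/\lambda)$ time, where $z$ is the number of entries read and written.
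\end{lemma}
\begin{proof}
Let $p\in R$. By Lemma~\ref{lem:runs}(i), the entry after a $p$-run that meets $R$ appears in the view, either as itself or as $\$$. So the scan treats $p$ exactly when such a run ends, and it treats the heads of these runs in postorder.

Fix an output $v$. A link $(p,\tau)$ to a feasible exit $x$ offers the key of $y$ followed by $\tau$, where the \emph{base} $y$ is the head of the $p$-run containing $x$. The scan writes $v$ at the first base $y$ that it treats. At that moment the links collected for $v$ are exactly those with base $y$, since a link into an earlier $p$-run would have caused $v$ to be written earlier. The best offer with base $y$ is selected.

Let $y'$ be a later base of $v$. The locations of $y$ and $y'$ lie on one root path. If $y$ descends from $y'$, then $y$ is old, whereas any offer of $y'$ continues with a position in $I$. Otherwise neither descends from the other, and the earlier vertex $y$ is larger at the first differing coordinate. In both cases the offer of $y$ is better. By~\eqref{eq:out}, $v$ receives its true key.

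In a down scan, the entries strictly below $y$ at this moment are old or were grafted at old vertices strictly below $y$. Each new output equals $y$ or descends from a child whose last coordinate is in $I$. Hence Lemma~\ref{lem:runs}(iii) applies. It applies to an up scan directly.

The cluster has $O(k)$ exits and outputs. The memory holds two subsets of them, the name of $u$, the mask for $w[l-1]$, and $O(1)$ entries. Outputs are written one at a time, each determined by this memory and the link table. Lemma~\ref{lem:tab} gives the time bound.
\end{proof}

An \emph{up sweep} runs the up scans of the clusters of the supercluster, children before parents. A \emph{down sweep} then runs the down scans, parents before children. Start from the reduced tour of the feasible exits of the supercluster; the old exits suffice for the up sweep alone. Then the hypotheses of Lemma~\ref{lem:scan} hold throughout. Children supply the exits $X_H(i)$, which are old, and the parent supplies the exits $C_F(j)$. A down scan inserts entries only in its own cluster and at its holes.

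\subsection{Interleaving the clusters}

Add $\top$ and the holes of the supercluster as one-node clusters that run no scans. Split this tree of clusters recursively into \emph{regions}, each time removing one edge to obtain an upper part $U$ and a lower part $W$. A region with at most two holes is split at a centroid edge, which leaves at most three holes in either part. A region with three holes is split above its lowest cluster that has two of them beneath it, which leaves two holes in each part. The hierarchy has height $O(\log\lambda)$, and each region has at most four boundary edges.

A \emph{packed tour} stores, for each cluster, the list of its entries. For each larger region it stores one bit per entry, telling whether that entry belongs to $U$ or to $W$. This is a wavelet tree~\cite{GGV03} over the locations.

\begin{lemma}[Packed operations]\label{lem:packed}
Let the supercluster have $\gamma$ clusters, and let the tour have at most $z$ entries throughout. Each of the following takes $O(\gamma+z\log\lambda/\lambda)$ time:
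\begin{enumerate}
\item an up sweep or a down sweep;
\item after a down sweep, passing to the reduced tour of the outputs $C_a(l)$;
\item preparing access to an entry of given rank in $O(\log\lambda)$ time, or applying a sorted batch of insertions and deletions at given ranks, with $O(\log\lambda)$ extra time for each.
\end{enumerate}
\end{lemma}
\begin{proof}
Each level of the hierarchy holds $O(z)$ bits, and the cluster lists hold $O(z\log\lambda)$ bits. By Lemma~\ref{lem:tab}, it suffices to make $O(1)$ scans at each region.

(i) The \emph{outline} of a region is its view, defined as for a cluster, with every entry replaced by $\bullet$. A recursive call receives the outline of a region and performs the scans of its clusters. It returns the outline with a symbol $+$ for each new entry. Every group of these symbols directly precedes, in the whole tour, the entry of the next original symbol. For a cluster this is Lemma~\ref{lem:scan}. New entries are kept in the list of the cluster that made them until they are delivered, as described below.

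At a larger region, merge its outline and its bits into a string over $\{U,W,\$\}$. The outline of $U$ consists of the symbols $U$ and each $\$$ that is the first after some $U$. The outline of $W$ consists of the symbols $W$, with a $\$$ for each other symbol that directly follows a $W$. To justify the latter, note that the entry after a run of the root of $W$ is located at a proper ancestor of that root. It therefore appears in the string, as $U$ or as $\$$. Conversely, these two symbols always stand for entries outside the subtree of that root.

Recurse on the first part, which is $W$ in an up sweep and $U$ in a down sweep. Merge its new entries into the string, each group directly before the symbol that it precedes. They all lie in the subtree of the root of the region, so the symbols $\$$ keep their meaning. Now \emph{deliver} the new entries located in the other part, compute the outline of that part, recurse on it, and merge again. Entries still undelivered during this second call are located at other holes of $U$, so the rule for the outline of $W$ remains valid.

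The entries to be delivered move between the two clusters at the ends of the removed edge. Extract them from the first list, producing a string of marks. Lift the marks through the hierarchy to the current region, deleting the marked bits on the way, and flip the marked bits there. Then push the marks down to the second cluster, inserting bits on the way, and merge the entries into its list. Each step is a scan. A region below the current one takes part only if the removed edge is one of its boundary edges, hence at most four times per sweep.

(ii) Mark the outputs $C_a(l)$ and lift the marks to the top. They divide the other entries into gaps. By Lemma~\ref{lem:runs}(ii), we must keep one highest entry of each gap, and this entry is an ancestor of the whole gap. Work downward, keeping marks for the gap boundaries and the surviving candidates. If a gap has a candidate in $U$, discard its candidates in $W$. One scan writes a bit per gap, and a second scan applies it. In a cluster, two scans likewise find the highest location in each gap and keep one entry there, without its name. Finally lift the deletions to the top.

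(iii) Prefix counts for every $k$ bits give constant time per level for an access. A batch is passed down the hierarchy, copying and counting the bits between its edits $k$ at a time.
\end{proof}

\section{Joining the superclusters}\label{sec:join}

An epoch starts from a \emph{checkpoint}: the reduced tour, below the root of $E$, of all threads at its right major cut. It is an array of $O(m)$ locations. The first checkpoint has the single thread of ${\dashv}$, and the text matches exactly when ${\vdash}$ has a thread at cut $0$. We use linear-time preprocessing for constant-time range minima, lowest common ancestors, and level ancestors~\cite{BF00,BF04}, on the checkpoint and on $E$.

\subsection{Writing out a key}

By Lemma~\ref{lem:path}(i), each key arising in the epoch has a \emph{long form} $(o,d,\tau)$. Its vertex descends from the ancestor of depth $d$ of the checkpoint thread $o$, and its remaining coordinates $\tau$ are positions of the epoch. We store $\tau$ by runs of equal values, in $O(B)$ words. Applying a link to a long form takes $O(B)$ time.

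The order and the lowest common ancestor of two vertices also take $O(B)$ time from their long forms. Find $o\wedge o'$ by Lemma~\ref{lem:runs}(ii). If its depth is less than both $d$ and $d'$, the answer is that for $o$ and $o'$. Otherwise, if $d<d'$, the common ancestor has depth $d$, and the first vertex either equals it or lies under a later child. If $d=d'$, compare $\tau$ and $\tau'$ down to the common ancestor of the two locations.

A state is \emph{registered} if we store its long form. We register the checkpoint threads, the threads at rare cuts, and the feasible states $X_H(i)$ and $C_H(i)$ for which $H$ is the root of a supercluster other than the top one. Each supercluster has $O(MB)$ registered states in an epoch. We add two fields to every named entry.

\paragraph{Shortcut.}
An entry $X_F(i)$ made by an up scan copies the shortcut of the last named entry read. So does an entry $C_H(j)$ whose origin is $C_F(j)$ with the same $j$. Every other entry is its own shortcut, and so is every thread or registered exit at the start of a block. The last named entry read lies in the run of the base. Thus, in the first case, the new key is a prefix of the key of its shortcut, which is an old exit of the supercluster. In the second case, the new key is the key of its shortcut followed by copies of $j$.

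\paragraph{Anchor.}
The anchor $(o,d)$ says that the key consists of the first $d$ coordinates of the registered state $o$, followed by positions of the epoch. A registered state that is put into a tour anchors itself. A new entry copies the anchor of the last named entry read, and lowers $d$ to the depth of its base if that is smaller; an entry $X_F(i)$ uses its own depth. Depths are stored relative to the supercluster.

\medskip
Both fields have $O(\log\lambda)$ bits, and maintaining them needs only one more entry in the memory of a scan. Until the epoch ends, we keep for each cluster and block its $O(k)$ named entries and the view read by its down scan.

\begin{lemma}[Expansion]\label{lem:expand}
The long form of a named entry can be computed in $O(B^2)$ time.
\end{lemma}
\begin{proof}
If the state is registered, read its long form. If its shortcut is another entry, expand that entry and truncate or pad the result. For a thread $P_a(r)$, expand $C_a(r+1)$ in the previously processed block. In the remaining case, expand the origin and apply the link.

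An entry $C_H(j)$ that is its own shortcut has as origin either $C_F(j')$ with $j'>j$ or an old exit. From an old exit, at most two steps reach a registered state or the previously processed block. So the position increases at least once in every $O(1)$ steps. There are $O(B)$ steps, and each takes $O(B)$ time.
\end{proof}

We can now insert registered states into a packed reduced tour. Sort them by their long forms and locate each by binary search, expanding the entries probed. Compute the new separators from the long forms and apply Lemma~\ref{lem:packed}(iii). For $O(B)$ states this takes $O(B^2\lambda)$ time per state, in addition to $O(1)$ packed operations.

\subsection{Processing an epoch}

Call a block \emph{sparse} if both of its cuts are at rare letters, and \emph{dense} otherwise.

\paragraph{Dense blocks.}
Each supercluster begins with the packed reduced tour of its threads. Write $F$ for its root and $H$ for its holes.
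\begin{enumerate}
\item Visit the superclusters other than the top one, children first. Insert the feasible $X_H(i)$ into a copy of the tour and perform an up sweep. Expand and register the resulting $X_F(i)$.
\item Visit all superclusters, parents first. Insert the feasible $X_H(i)$ and $C_F(j)$ into the tour and perform both sweeps. Expand and register the resulting $C_H(j)$, and reduce the tour to the new threads.
\end{enumerate}
The top supercluster has no feasible exit $C_E(j)$, since $j<n$. If the left cut is rare, we also expand and register the new threads. If the right cut is rare, we first build the packed tours from the registered threads by sorting them within each supercluster. Either conversion takes $O(MB^2)$ time per thread and $O(1)$ time per cluster.

\paragraph{Sparse blocks.}
Here the clusters are not touched. All exits of the superclusters are registered, and we evaluate~\eqref{eq:out} on long forms by trying every link. We do this first upward for the outputs $X_F(i)$, and then downward for the others. A supercluster with $t\le M$ literals matching one of the two cut letters takes $O((t+|I|)^2B)=O(tMB+|I|\lambda B)$ time.

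\begin{lemma}[Changing epochs]\label{lem:epoch}
Building the packed tours from a checkpoint, and building the next checkpoint at the end of the epoch, each take $O(m\lambda)$ time.
\end{lemma}

Appendix~\ref{app:epoch} proves this by grafting the local tours into the previous checkpoint.

\begin{proposition}[The scan]\label{prop:scan}
An epoch can be processed from its checkpoint in $m\lambda^{O(1)}$ words besides the tables. All epochs together take $O(n+mn\log\lambda/\lambda^2)$ time.
\end{proposition}
\begin{proof}
Correctness follows by induction over the blocks, from~\eqref{eq:out} and Lemmas~\ref{lem:scan} and~\ref{lem:packed}. In a dense block, the tours have total length
\[
 z=O\bigl(m_{w[l-1]}+m_{w[r]}+|I|(1+m/k)\bigr),
\]
since each named entry brings $O(1)$ separators. By Lemma~\ref{lem:cuts}, there are $O(n\log\lambda/\lambda)$ dense blocks, and their values of $z$ sum to $O(n+mn/\lambda)$. The packed operations take $O(1+m/k+z\log\lambda/\lambda)$ time per dense block, for a total of $O(n+mn\log\lambda/\lambda^2)$. The remaining costs are as follows.
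\begin{center}\small
\begin{tabular}{@{}ll@{}}
\toprule
States passed between superclusters & $O(n\cdot(m/M)\cdot B^2\lambda)$\\
Conversions at rare cuts & $O((mn/M^2)\cdot MB^2)$\\
Sparse blocks, which require $m>M$ & $O((mn/M^2)\cdot MB+n\cdot(m/M)\cdot\lambda B)$\\
Changing epochs & $O((n/B)\cdot m\lambda)$\\
\bottomrule
\end{tabular}
\end{center}
Each is $O(mn/\lambda^2)$. An epoch has at most $B$ blocks, and each stores $m\lambda^{O(1)}$ words.
\end{proof}

\section{Reconstruction in small space}\label{sec:out}

The \emph{trace} of the POSIX parse lists the literal that reads each letter and the node of the turn between any two consecutive letters. It determines the chosen path.

\begin{lemma}[Producing the trace]\label{lem:trace}
For a successful full match, the trace can be emitted from left to right in $O(n+mn\log\lambda/\lambda^2)$ time and $O(mn^\eps)$ words.
\end{lemma}
\begin{proof}
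Suppose first that the data of an epoch are present, and that the chosen path enters one of its blocks at $C_a(l)$. In a dense block we follow the path from cluster to cluster.

Given its state $v$ in a cluster, scan the stored view, holding one exit as champion together with the highest location read since that exit. By Lemma~\ref{lem:runs}(ii), this location is what the duel table needs when the next exit arrives; a symbol $\$$ means a location above the cluster. Replace the champion if the new exit wins. By Lemma~\ref{lem:duel}, the last champion is the true exit $x$. The stored segment from $v$ to $x$ is the true one, by Lemma~\ref{lem:duel} and Proposition~\ref{prop:source}(iii). Emit it.

If $x=C_F(j)$, continue from this state in the parent cluster. If $x=X_H(i)$, continue from $P_H(i)$ in the child. If $x=P_b(r)$, emit $b$ and start the next block at $C_b(r+1)$. After an exit $X_H(i)$, the path does not return from $H$ within the block. So it first ascends and then descends through the clusters, and scans each view at most twice. By Lemma~\ref{lem:tab}, this costs no more than the sweeps did, apart from the length of the output. In a sparse block, do the same with superclusters and compare exits by their long forms.

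It remains to supply the epochs from left to right, although they are computed from right to left. Given a range of epochs and its right checkpoint, divide the range into at most $\lceil n^\eps\rceil$ nearly equal parts. Scan it once, saving the right checkpoint of each part, and recurse on the parts from left to right. A single epoch is recomputed and replayed. The recursion has depth $O(1/\eps)$. Each level scans every epoch once and holds $O(n^\eps)$ checkpoints of $O(m)$ words.
\end{proof}

\begin{lemma}[Reading the trace]\label{lem:read}
The capture spans and the compact parse can be computed from the streamed trace in $O(m+n)$ time and $O(m)$ auxiliary words.
\end{lemma}

The proof is in Appendix~\ref{app:read}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The tables take $O(mn^\eps)$ time, which is within the bound. Proposition~\ref{prop:scan} and Lemmas~\ref{lem:trace} and~\ref{lem:read} then settle full matching.

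Let $\Sigma$ be the alternation of all renamed letters, an expression of size $O(m)$. For longest-prefix matching at $s$, parse $w[s:n)$ with $E\,\Sigma^*$. POSIX makes the left child as long as possible, and the trace shows where it ends. For search, parse the reversed text with $(\Sigma^*E^{\mathrm{rev}})\,\Sigma^*$. The left child has length $n-s$ for the least start $s$ of a match, and a longest-prefix query at $s$ gives the end. In both cases, finish with full matching on the selected interval.
\end{proof}

Repeated search fits the same bounds. As in~\cite[Section~8]{Uez26}, it resumes at the end of a nonempty match, and one letter after an empty match.

\begin{corollary}[Nonoverlapping matches]
The intervals and compact parses of all nonoverlapping leftmost-longest matches can be reported within the bounds of Theorem~\ref{thm:main}.
\end{corollary}
\begin{proof}
Parse $w$ with $(E\mid\Sigma)^*$. Any remainder of the text is feasible. So an iteration takes the longest nonempty match of $E$ at its start if there is one, and otherwise takes the branch $\Sigma$. If $E$ is nullable, report an empty match at each iteration of the second kind and at $n$. Apply the compact-parse construction to the trace of each iteration of the first kind, which takes time linear in its length.
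\end{proof}

\section{Related work and scope}\label{sec:related}

\begin{table}[ht]\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Work & Output & Leading term of the time\\
\midrule
Thompson~\cite{Tho68} & membership & $mn$\\
Myers~\cite{Mye92} & membership & $mn/\log n$\\
Bille--Thorup~\cite{BT09} & membership & $mn\log\log n/\log^{3/2}n$\\
Bille--G{\o}rtz~\cite{BG26} & membership & $mn\log\log n/\log^2n$\\
Bille--G{\o}rtz~\cite{BG19} & some accepting path & $mn/\log n$\\
Okui--Suzuki~\cite{OS11} & POSIX parse & $m^2n$, after precomputation\\
Uezato~\cite{Uez26} & POSIX parse and captures & $mn$\\
Theorem~\ref{thm:main} & POSIX parse and captures & $mn\log\log n/\log^2n$\\
\bottomrule
\end{tabular}
\caption{Worst-case bounds. The entry for~\cite{BG26} is for general alphabets and $mn^\eps$ words.}\label{tab:related}
\end{table}

\paragraph{Algorithms for POSIX selection.}
Table~\ref{tab:related} places the result among earlier bounds. Okui and Suzuki~\cite{OS11} and Borsotti and Trofimovich~\cite{BT21} compare paths pairwise, at a cost at least quadratic in $m$ per letter in the worst case. From Uezato~\cite{Uez26} we take the traversal graph, the keys, the compact parse, and the observation that a new coordinate is smaller than all old ones. That algorithm rebuilds a compressed trie after every letter. A reduced tour encodes essentially the same trie, in a form that can be split by location and updated by scans. Ordering siblings by age also recalls Safra's trees~\cite{Saf88}.

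\paragraph{Tabulation.}
Contracting short visits to a hole is due to Bille and Thorup~\cite{BT09}. Bille and G{\o}rtz~\cite{BG26} specialize the tables to the expression, combine an upward with a downward traversal, and add a second level of clusters. We use all of these ideas. Their simulations pass sets between clusters, and our additions serve to pass an order. Processing the levels of a wavelet tree a word at a time goes back to~\cite{BGKS15,MNV16}. Recomputation from checkpoints is a standard device~\cite{Gri92}.

\paragraph{What remains open.}
Improving our time bound for general alphabets would improve the best published bound for membership. Saving a factor $\log^{7+\eps}n$ over $mn$ would refute the Formula-SAT hypothesis~\cite{AB18}. Two gaps remain. First, over a bounded alphabet membership takes $O(n+mn/\log^2n)$ time~\cite{BG26}, and we have not removed the factor $\log\log n$ for POSIX parsing in that case. Second, the algorithm of~\cite{Uez26} needs only $O(m+\ell)$ words for a match of length $\ell$, and $O(m)$ on failure. It therefore uses less space than ours when the match is short or $m$ is close to $n$ or larger. Like~\cite{Uez26}, we do not treat interval expressions, back-references, or minimal repetition.

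\begin{thebibliography}{BGKS15}\small
\bibitem[AB18]{AB18} A.~Abboud and K.~Bringmann. Tighter connections between Formula-SAT and shaving logs. \emph{ICALP}, 2018.
\bibitem[BF00]{BF00} M.~A.~Bender and M.~Farach-Colton. The LCA problem revisited. \emph{LATIN}, 2000.
\bibitem[BF04]{BF04} M.~A.~Bender and M.~Farach-Colton. The level ancestor problem simplified. \emph{Theoret. Comput. Sci.} 321, 2004.
\bibitem[BG19]{BG19} P.~Bille and I.~L.~G{\o}rtz. From regular expression matching to parsing. \emph{MFCS}, 2019.
\bibitem[BG26]{BG26} P.~Bille and I.~L.~G{\o}rtz. Faster regular expression matching via two-dimensional tabulation. arXiv:2611.04852, 2026.
\bibitem[BGKS15]{BGKS15} M.~Babenko, P.~Gawrychowski, T.~Kociumaka, and T.~Starikovskaya. Wavelet trees meet suffix trees. \emph{SODA}, 2015.
\bibitem[BT09]{BT09} P.~Bille and M.~Thorup. Faster regular expression matching. \emph{ICALP}, 2009.
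\bibitem[BT21]{BT21} A.~Borsotti and U.~Trofimovich. Efficient POSIX submatch extraction on nondeterministic finite automata. \emph{Softw. Pract. Exp.} 51, 2021.
\bibitem[Fre97]{Fre97} G.~N.~Frederickson. Ambivalent data structures for dynamic 2-edge-connectivity and $k$ smallest spanning trees. \emph{SIAM J. Comput.} 26, 1997.
\bibitem[GGV03]{GGV03} R.~Grossi, A.~Gupta, and J.~S.~Vitter. High-order entropy-compressed text indexes. \emph{SODA}, 2003.
\bibitem[Gri92]{Gri92} A.~Griewank. Achieving logarithmic growth of temporal and spatial complexity in reverse automatic differentiation. \emph{Optim. Methods Softw.} 1, 1992.
\bibitem[GT85]{GT85} H.~N.~Gabow and R.~E.~Tarjan. A linear-time algorithm for a special case of disjoint set union. \emph{J. Comput. System Sci.} 30, 1985.
\bibitem[MNV16]{MNV16} J.~I.~Munro, Y.~Nekrich, and J.~S.~Vitter. Fast construction of wavelet trees. \emph{Theoret. Comput. Sci.} 638, 2016.
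\bibitem[Mye92]{Mye92} G.~Myers. A Four Russians algorithm for regular expression pattern matching. \emph{J. ACM} 39, 1992.
\bibitem[OS11]{OS11} S.~Okui and T.~Suzuki. Disambiguation in regular expression matching via position automata with augmented transitions. \emph{CIAA 2010}, LNCS 6482, 2011.
\bibitem[Saf88]{Saf88} S.~Safra. On the complexity of $\omega$-automata. \emph{FOCS}, 1988.
\bibitem[Tho68]{Tho68} K.~Thompson. Regular expression search algorithm. \emph{Commun. ACM} 11, 1968.
\bibitem[Uez26]{Uez26} Y.~Uezato. Product-linear POSIX parsing. arXiv:2611.34904, 2026.
\end{thebibliography}

\appendix

\section{Rebuilding the checkpoint}\label{app:epoch}

Both appendices use the following result of Gabow and Tarjan~\cite{GT85}. If all unions follow the edges of a tree known in advance, then $t$ union and find operations on $N$ elements take $O(t+N)$ time and $O(N)$ words.

\begin{proof}[Proof of Lemma~\ref{lem:epoch}]
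At the start of an epoch, distribute the threads among the superclusters in checkpoint order. Find their separators by range minima, and build the packed tours entry by entry. This takes $O(m\log\lambda)$ time.

At the end, consider a supercluster with root $F$. If the last cut is rare, first build its packed tour as for a dense block. Insert the feasible states $C_H(j)$, for all its holes $H$ and all positions $j$ of the epoch, and unpack the resulting reduced tour. Call these states and the threads its \emph{members}. Over all superclusters this takes $O(m\log\lambda+(m/M)B^3\lambda)=O(m\lambda)$ time.

The first two components $(o,d)$ of the long form of a member are obtained from its anchor in constant time. Define its \emph{stem} as its ancestor of depth $\max\{d,D(F)\}$. The members with a stem $y$ are $y$ itself, if it is a member, and those under the children of $y$ whose last coordinate lies in the epoch. These children are the last ones in use, so such members are consecutive. Two consecutive members share a stem exactly when their stems have equal depth and their separator is at least that deep. One pass therefore splits the tour into one sequence per stem, ready for a graft. A stem lies in the supercluster that produces its sequence, so no stem receives two sequences.

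Turn the previous checkpoint into a linked list. If $d\ge D(F)$, the stem is an ancestor of $o$, and its run ends before the first entry after $o$ of depth less than $d$. Bucket these requests by $d$ and handle them in decreasing order. In a copy of the checkpoint, delete the entries of depth at least $d$ and find the next survivor after $o$, using~\cite{GT85}. Graft directly before that entry. Deeper stems are handled first, so this is the end of the run at that moment, and Lemma~\ref{lem:runs}(iii) applies.

If $d<D(F)$, then Lemma~\ref{lem:path}(iii) shows that the stem is $C_F(j)$ for a position $j$ of the epoch. A supercluster has at most $B$ such stems, and the top one has none. Find $j$ by expanding one member, in $O((m/M)B^3)$ time overall. Take the superclusters from the top down, and graft the sequence directly after the entry $C_F(j)$ placed by the parent. This entry has no proper descendants in the list before the graft.

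The list is now a tour of length $O(m)$ containing all new threads. Keeping these threads and one highest entry in each gap gives the next checkpoint.
\end{proof}

\section{Outputs from the trace}\label{app:read}

\begin{proof}[Proof of Lemma~\ref{lem:read}]
The leaves of the compact parse are the literals of the trace. Its other vertices are the visits that contain a turn of their own. Two turns belong to the same visit exactly when they are at the same node and no turn between them is higher. A stack of turns of increasing depth therefore builds the tree in time linear in the trace. The stack has at most $m$ elements.

At a position $i$, the path \emph{ascends} from a literal to a child of the turning node, and then \emph{descends} from a child of that node to the next literal. At position $0$ it only descends from the root, and at position $n$ it only ascends to the root. Give the ascent the time $2i$ and the descent the time $2i+1$.

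For every node and every edge of $E$, we compute the last ascent and the last descent through it. Each ascent or descent paints a vertical path with its time. Buffer $m$ positions of the trace and process them from the latest to the earliest, skipping what has been painted in this batch by~\cite{GT85}. A batch takes $O(m)$ time and words.

The painted nodes give the start and end of the last nonempty visit to each node. The painted edges give the last time at which each factor of a concatenation is skipped. A right factor is skipped when an ascent passes from the left factor to their parent, and a left factor is skipped when a descent passes from the parent to the right factor.

A preferred empty parse visits both factors of a concatenation, the first nullable branch of an alternation, the child of a capture, and, once, the body of a repetition if it is nullable~\cite[Lemma~4.7]{Uez26}. Propagating the latest time downward along these edges gives the last empty visit to each node. Within one ascent or descent, the skipped subtrees are disjoint from one another and from the path. So no node is opened twice at one time, or closed and then reopened at one time. We can therefore identify the last visit to every group, with its interval and opening time.

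For the same reason, the last visit to a group lies within the last visit to its enclosing group exactly when it opens no earlier. Applying this test from the outermost groups inward gives the capture spans in $O(m)$ further time.
\end{proof}

\end{document}
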